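\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MCA}{\mathcal{A}}
\newcommand{\MCF}{\mathcal{F}}
\newcommand{\ST}{\mathbb{ST}}
\DeclareMathOperator{\rt}{\mathsf{rt}}
\DeclareMathOperator{\dupl}{\mathsf{dupl}}
\DeclareMathOperator{\Excl}{\mathsf{Excl}}


\begin{document}

\title[A short proof of a quadratic reset bound]{A short proof of a quadratic
bound on the reset thresholds of automata containing a transitive permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu proved that a synchronizing $n$-state automaton has a reset word of length at
most $2n^2-7n+7$ if its bijective letters generate a transitive group and its other
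letters have images of size $n-1$. We give a one-page proof, which uses only
partition refinement and one extremal choice of a state. It also applies to letters
with smaller images, provided that each letter has at most one state with several
preimages.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reset words and the \v{C}ern\'{y} Conjecture}

An \emph{automaton} $\MCA=(Q,\Sigma,\delta)$ consists of a finite nonempty set $Q$
of \emph{states}, a finite set $\Sigma$ of \emph{letters}, and a map
$\delta(a)\colon Q\to Q$ for each letter $a$. Words act from left to right, and $q.w$
is the image of the state $q$ under the word $w$. For $S\subseteq Q$ we put
\[
  S.w=\{q.w: q\in S\}\qquad\text{and}\qquad S.w^{-1}=\{q\in Q: q.w\in S\},
\]
so that $S.(vw)^{-1}=(S.w^{-1}).v^{-1}$. For $A\subseteq\Sigma$, the set of all words
over $A$ is $A^*$, and $A^{\le i}$ consists of those of length at most $i$, the
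empty word included.

If $|Q.w|=1$, then $w$ is a \emph{reset word} and $\MCA$ is \emph{synchronizing}.
The \emph{reset threshold} $\rt(\MCA)$ is the length of a shortest reset word.

\begin{conjecture}[\v{C}ern\'{y}--Starke]
Every synchronizing automaton $\MCA$ with $n$ states satisfies $\rt(\MCA)\le(n-1)^2$.
\end{conjecture}

The value $(n-1)^2$ is attained by the automata of \v{C}ern\'{y} \cite{Cer64}, while
the known general upper bounds are cubic in $n$. The history of the problem and the
partial results are described in \cite{Szy26,Vol22,Vol25}.

\subsection{Transitive groups and the result of this note}

The \emph{defect} of a letter $a$ is $|Q|-|Q.a|$, and $\Sigma_i$ denotes the set of
letters of defect $i$. The words in $\Sigma_0^*$ induce a group of permutations of
$Q$. Following \cite{Zhu24}, let $\ST$ be the class of synchronizing automata for
which this group is transitive.

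For automata in $\ST$, Rystsov \cite{Rys95} and Ara\'{u}jo, Cameron and Steinberg
\cite{ACS17} bounded the reset threshold in terms of $n$ and the diameter of a Cayley
digraph of the group. Their bounds are quadratic when that diameter is linear in
$n$. Zhu \cite{Zhu24} obtained a bound that does not involve the diameter by
restricting the remaining letters.

\begin{theorem}[Zhu]\label{thm:zhu}
If $\MCA\in\ST$ has $n$ states and all its letters have defect at most $1$, then
$\rt(\MCA)\le 2n^2-7n+7$.
\end{theorem}

Call a letter \emph{one-point} if exactly one state has more than one preimage under
it. Every letter of defect $1$ is one-point, but a one-point letter may have any
positive defect. The term comes from Rystsov and Szyku{\l}a \cite{RS23}. They proved
the bound $2(n-1)(n-2)+1$ for automata with a transitive group and a one-point letter
whose associated digraph is strongly connected, as it is when the group is
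primitive. We prove the following statement, which contains Theorem~\ref{thm:zhu}.

\begin{theorem}\label{thm:main}
If $\MCA\in\ST$ has $n$ states and every letter outside $\Sigma_0$ is one-point, then
$\rt(\MCA)\le 2n^2-7n+7$.
\end{theorem}

\subsection{Method and outline}

A word $w$ \emph{extends} a set $S\subseteq Q$ if $|S.w^{-1}|>|S|$, and $S$ is
\emph{$m$-extensible} if some word in $\Sigma^{\le m}$ extends it. Like the papers
above, we build a reset word by repeated extension (see \cite[Section 3.4]{Vol22}).

Zhu's proof has two stages. The first is a dimension argument in the polar of a cone
in $\mathbb{Q}^n$. The second bounds the time that this cone takes to stabilize, by
following the strongly connected components and the sink components of a sequence of
digraphs. These digraphs go back to Rystsov \cite{Rys00} and are also used in
\cite{GGJGV19,RS23}.

We need neither the cone nor the digraphs. We partition $Q$ by those short preimages
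of $S$ that have the same size as $S$, and we look at a state lying in as many of
them as possible. Combining these two steps is the contribution of this note; the
other ingredients are known. Our extending words have the same shape as those in
\cite{Zhu24}. Lemma~\ref{lem:count} is essentially \cite[Lemma 4]{RS23}, and
Lemma~\ref{lem:moore} adapts Moore's classical refinement argument \cite{Moo56}.
Sending a state to an extremal one is reminiscent of Trahtman's use of maximal and
minimal states in aperiodic automata \cite{Tra07}. No result from these papers is
assumed below.

Section~\ref{sec:partitions} produces short extending words. In
Section~\ref{sec:reset} we concatenate them to prove Theorem~\ref{thm:main}, and then
show that a few more lines lower the bound to $2n^2-8n+10$ for $n\ge3$.
Section~\ref{sec:conclusion} concludes.

\section{Partitions defined by preimages}\label{sec:partitions}

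From now on $\MCA$ satisfies the hypotheses of Theorem~\ref{thm:main}. By
transitivity, any state can be sent to any other by a word in $\Sigma_0^{\le n-1}$,
because a shortest such word over $\Sigma_0$ visits no state twice.

For a one-point letter $b$, let $\dupl(b)$ be the state with more than one preimage,
and let $\Excl(b)=Q\setminus Q.b$. The set $\Excl(b)$ is nonempty and does not
contain $\dupl(b)$.

\begin{lemma}\label{lem:count}
Let $b$ be a one-point letter and $P\subseteq Q$.
\begin{enumerate}
\item If $P$ contains $\dupl(b)$ but not all of $\Excl(b)$, then $|P.b^{-1}|>|P|$.
\item If $P$ contains all or none of $\{\dupl(b)\}\cup\Excl(b)$, then
$|P.b^{-1}|=|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The states in $\Excl(b)$ have no preimage, and all remaining states except
$\dupl(b)$ have exactly one. Hence $\dupl(b)$ has $1+|\Excl(b)|$ preimages. Sum these
numbers over $P$.
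\end{proof}

Fix a nonempty proper subset $S$ of $Q$. For $i\ge0$, let
\[
  \MCF_i=\{S.w^{-1} : w\in\Sigma^{\le i},\ |S.w^{-1}|=|S|\},
\]
and write $p\sim_i q$ if the states $p$ and $q$ lie in the same members of $\MCF_i$.
The equivalence $\sim_0$ has the two classes $S$ and $Q\setminus S$, and $\sim_{i+1}$
refines $\sim_i$. There are never more than $n$ classes, so
\begin{equation}\label{eq:stable}
  {\sim_k}={\sim_{k+1}}\quad\text{for some }k\le n-2.
\end{equation}

\begin{lemma}\label{lem:moore}
Suppose that ${\sim_k}={\sim_{k+1}}$, and let $a$ be a letter with $|P.a^{-1}|=|P|$
for all $P\in\MCF_k$. Then $p\sim_k q$ implies $p.a\sim_k q.a$.
\end{lemma}

\begin{proof}
Let $P\in\MCF_k$. Then $P.a^{-1}\in\MCF_{k+1}$. Since $p\sim_{k+1}q$, the set
$P.a^{-1}$ contains both or neither of $p,q$. Thus $P$ contains both or neither of
$p.a,q.a$.
\end{proof}

\begin{proposition}\label{prop:ext}
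If ${\sim_k}={\sim_{k+1}}$, then $S$ is $(n+k)$-extensible. In particular, by
\eqref{eq:stable}, $S$ is $(2n-2)$-extensible.
\end{proposition}

\begin{proof}
Suppose that $S$ is not $(n+k)$-extensible, and write $\sim$ for $\sim_k$. By
Lemma~\ref{lem:moore}, every word in $\Sigma_0^*$ sends equivalent states to
equivalent states. So does the inverse permutation, which is a power of that word.

Let $b$ be a one-point letter, $d=\dupl(b)$ and $e\in\Excl(b)$. We claim that
$d\sim e$. Choose a state $q$ that lies in the largest number of members of
$\MCF_k$, and choose $u\in\Sigma_0^{\le n-1}$ with $d.u=q$. Suppose that a member
$P=S.w^{-1}$ of $\MCF_k$, where $|w|\le k$, contains $q$ but not $e.u$. Then
$P.u^{-1}$ has size $|S|$ and contains $d$ but not $e$. By
Lemma~\ref{lem:count}(1), the word $buw$ extends $S$. This is impossible, as its
length is at most $1+(n-1)+k$. Hence $e.u$ lies in every member that contains $q$,
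and by the choice of $q$ it lies in no other member. So $d.u\sim e.u$, and undoing
$u$ proves the claim.

By the claim and Lemma~\ref{lem:count}(2), we have $|R.a^{-1}|=|R|$ for every letter
$a$ and every union $R$ of $\sim$-classes. The members of $\MCF_k$ are such unions,
so Lemma~\ref{lem:moore} now applies to all letters. Therefore $R.a^{-1}$ is again a
union of $\sim$-classes. Starting from $R=S$, induction on the length of $v$ gives
$|S.v^{-1}|=|S|$ for every $v\in\Sigma^*$. But a reset word followed by a suitable
word in $\Sigma_0^*$ maps all of $Q$ into $S$, a contradiction.
\end{proof}

\section{Reset words}\label{sec:reset}

\subsection{The main bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. For $n\ge2$ there is a letter $b\notin\Sigma_0$, because
$\MCA$ is synchronizing. If $n=2$, then $b$ is a reset word and the bound equals $1$.

Let $n\ge3$, $d=\dupl(b)$ and $e\in\Excl(b)$. Start with the word $v=b$, for which
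$|\{d\}.v^{-1}|\ge2$. As long as $\{d\}.v^{-1}$ has at most $n-2$ states, use
Proposition~\ref{prop:ext} to prepend to $v$ a word of length at most $2n-2$ that
extends this set. After at most $n-3$ such steps, $\{d\}.v^{-1}$ contains
$Q\setminus\{p\}$ for some state $p$. Choose $u\in\Sigma_0^{\le n-1}$ with $e.u=p$.
Since $e\notin Q.b$ and $u$ acts bijectively, $p\notin Q.bu$. Hence $buv$ sends every
state to $d$, and its length is at most
\[
  n+(n-3)(2n-2)+1=2n^2-7n+7. \qedhere
\]
\end{proof}

\subsection{A sharper bound}

The proof of Theorem~\ref{thm:main} is complete. The proof in \cite{Zhu24} passes
through the stronger estimate $2n-3$ for the length of extending words. We can
recover that estimate as well, and it improves the final bound.

\begin{proposition}\label{prop:sharp}
If $n\ge3$, then every nonempty proper subset $S$ of $Q$ is $(2n-3)$-extensible, and
$\rt(\MCA)\le 2n^2-8n+10$.
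\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ext}, we may assume that ${\sim_k}\ne{\sim_{k+1}}$ for all
$k\le n-3$. Then $\sim_{n-3}$ has at least $n-1$ classes, so at most one of them is
not a singleton. Among the states in $S$, let $q$ lie in the most members of
$\MCF_{n-3}$. Among the states outside $S$, let $p$ lie in the fewest. These two
states are inequivalent, so one of them is alone in its class.

Take a one-point letter $b$, and let $d=\dupl(b)$ and $e\in\Excl(b)$. Choose
$u\in\Sigma_0^{\le n-1}$ with $d.u=q$ if $q$ is alone in its class, and with $e.u=p$
otherwise. In both cases $d.u\not\sim_{n-3}e.u$. Some member of $\MCF_{n-3}$ contains
$d.u$ but not $e.u$. Indeed, either $S$ is such a member, or the choice of $q$ or $p$
ensures that $d.u$ lies in at least as many members as the inequivalent state $e.u$.
Write this member as $S.w^{-1}$ with $|w|\le n-3$. By Lemma~\ref{lem:count}(1), the
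word $buw$ extends $S$, and its length is at most $2n-3$.

The construction in the proof of Theorem~\ref{thm:main} now gives a reset word of
length at most $n+(n-3)(2n-3)+1=2n^2-8n+10$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Zhu's bound follows from an elementary counting argument, which covers one-point
letters of any defect. The argument does not treat the other estimate in
\cite{Zhu24}, which allows arbitrary letters and depends on the stabilization time of
a cone. The one-point hypothesis enters through Lemma~\ref{lem:count}: it lets us
enlarge a preimage by steering a single state. We do not know whether a quadratic
bound holds throughout $\ST$.

\end{document}
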